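\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Hcal{{\mathcal H}}
\def\Mcal{{\mathcal M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[On Powers of the Hodge Class on Moduli of K3]{
Note on Powers of the Hodge Class \\
on Moduli of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the vanishing theorem of van der Geer and Katsura by an averaging
argument, without Borcherds products or Riemann-Roch. We also correct its
statement in dimensions three and four.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the Hodge class $v$ on the period space $Y$ of K3 surfaces
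polarized by a lattice $S$ of signature $(1,m)$. The main theorem of van der
Geer and Katsura \cite{vdG-K} asserts that $v^{18-m}=0$ in the rational Chow
ring of $Y$ for $m\leq 16$; in particular $v^{18}=0$ on the moduli space
$\Mcal_{2d}$ of K3 surfaces of degree $2d$. We prove this whenever $S^{\bot}$
contains an isotropic plane, a condition that is automatic for $m\leq 14$. For
$m=15$ and $m=16$ the condition can fail, and we show that the assertion is then
false and that the correct exponent is $19-m$. So the theorem is obtained in
every case in which it holds. The argument applies to orthogonal modular
varieties of any dimension.

The proof in \cite{vdG-K}, repeated for cohomology in \cite{P}, writes $v$ as a
combination of smaller period spaces and uses induction. We keep that plan and
replace both of its inputs. These are an automorphic form obtained in
\cite{BKPS} from Borcherds' product for the lattice $II_{2,26}$, and the relation
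$\lambda_1^2=0$ for abelian surfaces, which comes from Grothendieck-Riemann-Roch
\cite{vdG}. Instead we show, by minimizing a norm on a convex set, that $v$ is a
combination of the rational translates of a single divisor of our own choice.
The induction then keeps its isotropic plane, a point not addressed in
\cite{vdG-K}, and runs down to a product of two modular curves, where the
discriminant $\Delta$ gives $v=0$. Apart from basic facts on algebraic varieties
and arithmetic quotients, it needs only Kazhdan's theorem on the first Betti
number.

The statement on divisors is known in substance by deeper methods. Bruinier
\cite[Thm.~1.1]{Br} constructs Borcherds products of non-zero weight with
divisor in a prescribed infinite family of Heegner divisors by estimating
coefficients of Eisenstein series, cf.\ also \cite{M}; this too could be used to
repair the induction. In cohomology there are equidistribution theorems that
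rest on Ratner's theory, see \cite{C-U,K-M,T-T,Z}. We use none of these results.
The idea of averaging a test function by Hecke operators is taken from Burger
and Sarnak \cite{B-S}, and the choice of an element of least norm from the
classical proof of the mean ergodic theorem \cite{A-B}. For compact quotients,
Venkataramana \cite{V} obtained an invariant class from the Hecke translates of
a cycle class.

\section{The Period Space $Y$}

We work over $\CC$. Let $W$ be a quadratic space over $\QQ$ of signature $(2,n)$
with $n\geq 1$, and let $r\leq 2$ be its Witt index, the maximal dimension of a
totally isotropic subspace. Thus $W=U^r\bot A$ with $U$ the hyperbolic plane and
$A$ anisotropic. By Meyer's theorem an indefinite rational form in at least five
variables is isotropic. Hence $r\geq 1$ if $n\geq 3$, and $r=2$ if $n\geq 5$.

Let $\Omega$ be one of the two components of
$$
\{[\omega]\in\PP(W\otimes\CC) : \langle\omega,\omega\rangle=0,\
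\langle\omega,\bar\omega\rangle>0\};
$$
a rational reflection interchanges them, so the choice does not matter. The open
subgroup $G\subset O(W\otimes\RR)$ that preserves $\Omega$ acts transitively on
it. The group $G_{\QQ}=G\cap O(W)$ is dense in $G$, because an isometry is a
product of reflections and a reflection is a limit of rational ones. Let $V$ be
the tautological line bundle on $\Omega$, with fibre $\CC\omega$. Its Chern form
for the metric $\langle\omega,\bar\omega\rangle$ is a $G$-invariant K\"ahler
form $\kappa$.

For an arithmetic subgroup $\Gamma\subset G_{\QQ}$ we put
$Y=\Gamma\backslash\Omega$ and $v=c_1(V)\in CH^1_{\QQ}(Y)$. If $S$ is a
sublattice of signature $(1,m)$ of the K3 lattice $U^3\bot E_8^2$, then the
period space of $S$-K3 surfaces is such an orbifold $Y$, with
$W=S^{\bot}\otimes\QQ$ and $n=19-m$, and $V$ is the Hodge bundle. For $m=0$ we
get $\Mcal_{2d}$, semi-ample polarizations being allowed.

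Pull back to a finite cover is injective on rational Chow groups. So whether a
given power of $v$ vanishes depends on $W$ only, and from now on we take
$\Gamma$ torsion-free. We use the following standard facts, see
\cite{B-HC,B-B,Bo}. The quotient $Y$ is a smooth quasi-projective variety of
finite volume, $V$ is an algebraic line bundle on it, and modular forms of
weight $k$ are algebraic sections of $V^k$. For suitable $k$ they embed $Y$ in a
projective space, and the closure $Y^*$ has a boundary $Y^*-Y$ of dimension
$r-1$. For $x\in W$ with $\langle x,x\rangle<0$, and $n\geq 2$, let
$\Omega_x\subset\Omega$ be the domain of $x^{\bot}$ and let $\Gamma_x$ be the
stabilizer of $x$ in $\Gamma$. Then $Y_x=\Gamma_x\backslash\Omega_x$ is a
variety of the same kind for the space $x^{\bot}$. The natural map
$i_x\colon Y_x\to Y$ is a finite morphism, and $i_x^*V$ is the tautological
bundle of $Y_x$. We put
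$$
Z_x=(i_x)_*[Y_x]\in CH^1_{\QQ}(Y).
$$

Kazhdan's theorem \cite{K}, see also \cite[Ch.~1]{BHV}, says that a lattice in a
connected simple Lie group with finite centre and of real rank at least $2$ has
finite abelianization. It applies to the identity component of $G$ if $n\geq 3$.
As $\Omega$ is contractible, we get
\begin{equation}\label{b1}
H^1(Y,\QQ)={\rm Hom}(\Gamma,\QQ)=0 \qquad\text{for } n\geq 3.
\end{equation}

\section{Averaging applied to the divisors $Z_x$}

In this section $n\geq 2$, and we fix $x\in W$ with $\langle x,x\rangle<0$.
Differential forms are real.

We first observe that a $G$-invariant $(2n-2)$-form on $\Omega$ is a multiple of
$\kappa^{n-1}$. By the Hodge star it suffices to see that the invariant
$2$-forms are all proportional. The stabilizer $SO(2)\times O(n)$ of $[\omega]$
acts on the tangent space
${\rm Hom}(\CC\omega,\omega^{\bot}/\CC\omega)\cong\CC^n$ by the scalars of
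absolute value $1$ and the real orthogonal matrices. An alternating form on
$\CC^n$ that is invariant under $\sqrt{-1}$ is the imaginary part of a hermitian
form, and a hermitian matrix that commutes with $O(n)$ is scalar. This proves
the observation.

\begin{lemma}\label{average}
Let $\eta$ be a smooth $(2n-2)$-form with compact support on $Y$. If
$\int_{Y_y}i_y^*\eta=0$ for all $y\in G_{\QQ}\,x$, then
$\int_Y\eta\wedge\kappa=0$.
\end{lemma}

\begin{proof}
For a bounded continuous $(2n-2)$-form $\alpha$ on $\Omega$ that is invariant
under some subgroup $\Gamma'$ of finite index in $\Gamma$, we define the mean
values
$$
I(\alpha)=\frac{\int_{\Gamma'\backslash\Omega}\alpha\wedge\kappa}
{\int_{\Gamma'\backslash\Omega}\kappa^n},\qquad
I_y(\alpha)=\frac{\int_{\Gamma'_y\backslash\Omega_y}\alpha}
{\int_{\Gamma'_y\backslash\Omega_y}\kappa^{n-1}},\qquad
\|\alpha\|^2=\frac{\int_{\Gamma'\backslash\Omega}|\alpha|^2\,\kappa^n}
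{\int_{\Gamma'\backslash\Omega}\kappa^n}.
$$
They do not depend on $\Gamma'$. For $g\in G_{\QQ}$ the group $g^{-1}\Gamma'g$
is commensurable with $\Gamma$, so $g^*\alpha$ is again such a form, and a change
of variables gives
\begin{equation}\label{invariance}
I(g^*\alpha)=I(\alpha),\qquad I_y(g^*\alpha)=I_{gy}(\alpha),\qquad
\|g^*\alpha\|=\|\alpha\|.
\end{equation}

Let $B$ be the set of $(2n-2)$-forms on $\Omega$ that are bounded by $1$ and
Lipschitz with constant $1$, where values at two points are compared by parallel
transport along the geodesic joining them. This set is convex and $G$-stable,
and by Arzel\`a-Ascoli it is compact for locally uniform convergence. We view
$\eta$ as a form on $\Omega$. Since $\eta$ and its covariant derivative are
bounded, we may rescale and assume $\eta\in B$. Then $\eta$ lies in
$$
C=\{\alpha\in B : \alpha \text{ is $\Gamma$-invariant},\ I(\alpha)=I(\eta),\
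I_y(\alpha)=0 \text{ for all } y\in G_{\QQ}\,x\}.
$$
As $Y$ and the $Y_y$ have finite volume, dominated convergence shows that $I$,
$I_y$ and $\|\cdot\|$ are continuous on the $\Gamma$-invariant part of $B$. So
$C$ is compact and contains an element $\alpha$ of least norm.

Let $g\in G_{\QQ}$, and let $\gamma_1=1,\gamma_2,\ldots,\gamma_N$ represent the
cosets in $(\Gamma\cap g^{-1}\Gamma g)\backslash\Gamma$. Denote by
$\alpha_1,\ldots,\alpha_{2N}$ the $N$ forms $(g\gamma_j)^*\alpha$ together with
$N$ copies of $\alpha$, and by $\beta$ their average. It is $\Gamma$-invariant
and lies in $B$. By \eqref{invariance} we have $\beta\in C$ and
$\|\alpha_j\|=\|\alpha\|$ for all $j$. Therefore
$$
\frac{1}{2N}\sum_{j=1}^{2N}\|\alpha_j-\beta\|^2=\|\alpha\|^2-\|\beta\|^2\leq 0.
$$
So all the $\alpha_j$ are equal, and in particular $g^*\alpha=\alpha$. Since
$G_{\QQ}$ is dense and $\alpha$ is continuous, $\alpha$ is $G$-invariant. Thus
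$\alpha=c\,\kappa^{n-1}$ for some $c\in\RR$, and
$I(\eta)=I(\alpha)=c=I_x(\alpha)=0$.
\end{proof}

\begin{proposition}\label{span}
If $H^1(Y,\QQ)=0$, then in $CH^1_{\QQ}(Y)$ the class $v$ is a rational linear
combination of classes $Z_y$ with $y\in G_{\QQ}\,x$.
\end{proposition}

\begin{proof}
By Poincar\'e duality every linear form on the finite-dimensional space
$H^2(Y,\RR)$ is given by a closed $(2n-2)$-form $\eta$ with compact support. Its
values on the classes of $Z_y$ and $v$ are $\int_{Y_y}i_y^*\eta$ and
$\int_Y\eta\wedge\kappa$. So by Lemma \ref{average} the cohomology class of $v$
lies in the real span of the classes of the $Z_y$, and hence in their rational
span.

It remains to recall why $CH^1_{\QQ}(Y)\to H^2(Y,\QQ)$ is injective. Let
$\bar Y$ be a smooth projective compactification of $Y$. Since $H^1(\bar Y,\QQ)$
injects into $H^1(Y,\QQ)=0$, the exponential sequence shows that
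$CH^1_{\QQ}(\bar Y)$ injects into $H^2(\bar Y,\QQ)$. The kernel of
$H^2(\bar Y,\QQ)\to H^2(Y,\QQ)$ is spanned by the divisors contained in
$\bar Y-Y$. Thus if a divisor on $Y$ has zero cohomology class, a multiple of
its closure is linearly equivalent to a divisor supported on $\bar Y-Y$, and
this restricts to zero on $Y$.
\end{proof}

\section{Vanishing of powers of the Hodge class}

\begin{theorem}\label{main}
If $W$ has signature $(2,n)$ and contains an isotropic plane, then $v^{n-1}=0$
in $CH^{n-1}_{\QQ}(Y)$.
\end{theorem}

\begin{proof}
We have $W=U^2\bot A$ with $A$ negative definite of dimension $n-2$, and we use
induction on $n$.

For $n=2$ we may identify $W=U^2$ with $\QQ^2\otimes\QQ^2$, with the form
$\langle a\otimes b,c\otimes d\rangle=-\det(a,c)\det(b,d)$. Then $\Omega$ is the
product $\Hcal\times\Hcal$ of two upper half planes, via
$\omega=(\tau_1,1)\otimes(\tau_2,1)$, and we may take
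$\Gamma=\Gamma(3)\times\Gamma(3)\subset SL_2(\ZZ)^2$. The modular form
$\Delta(\tau_1)\Delta(\tau_2)\,\omega^{\otimes 12}$ is a section of $V^{12}$
without zeros. So $v=0$.

For $n\geq 3$ choose $x\neq 0$ in $A$. By \eqref{b1} and Proposition \ref{span}
we can write $v$ as a finite sum $\sum c_yZ_y$ with $c_y\in\QQ$ and
$y\in G_{\QQ}\,x$. Each $y^{\bot}$ is isometric to $x^{\bot}$, which contains
$U^2$. So $v^{n-2}$ vanishes on each $Y_y$ by induction, and the projection
formula gives
$$
v^{n-1}=\sum c_y\,(i_y)_*(i_y^*v^{n-2})=0. 
$$
\end{proof}

For a bound in the other direction we use the hyperplane argument of
\cite{vdG-K}, keeping track of the Witt index. The boundary of $Y^*$ has
dimension $r-1$, so $r$ general hyperplanes cut out a complete subvariety of $Y$
of dimension $n-r$. As $V$ is ample on it, we find
\begin{equation}\label{nonzero}
v^{n-r}\neq 0.
\end{equation}
For $n=19-m\geq 3$ we have $r=1$ or $r=2$, and $r=2$ if $m\leq 14$. So Theorem
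\ref{main} and \eqref{nonzero} give the theorem of van der Geer and Katsura
with its exact range of validity.

\begin{corollary}\label{K3}
Let $Y$ be the period space of $S$-K3 surfaces, with $S$ of signature $(1,m)$.
If $m\leq 14$, then $v^{18-m}=0$ in $CH^{18-m}_{\QQ}(Y)$. If $m=15$ or $m=16$,
then $v^{18-m}=0$ if and only if $S^{\bot}$ contains an isotropic plane.
\end{corollary}

Since $v^j$ has positive degree on a complete subvariety of dimension $j$, the
two corollaries of \cite{vdG-K} follow as well.

\begin{corollary}
The subring of $CH^*_{\QQ}(\Mcal_{2d})$ generated by $v$ is $\QQ[v]/(v^{18})$.
There are complete subvarieties of $\Mcal_{2d}$ of dimension $17$, and none of
larger dimension.
\end{corollary}

The exceptions in Corollary \ref{K3} do occur. In $U^3\bot E_8^2$, with $E_8$
negative definite, take the first copy of $U$, a primitive vector of square $6$
in the second, and a root in each $E_8$. They span a primitive sublattice
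$$
T=U\bot\langle 6\rangle\bot\langle -2\rangle\bot\langle -2\rangle ,
$$
and $S=T^{\bot}$ has signature $(1,16)$. The equation $3a^2=b^2+c^2$ has no
non-zero rational solution, so $S^{\bot}=T$ has Witt index $1$ and $v^2\neq 0$.
Here $\Omega$ is the Siegel upper half space, but $\Gamma$ is not commensurable
with $Sp_4(\ZZ)$, and the relation for abelian surfaces does not apply. For an
example with $m=15$, replace $6$ by $14$, add a root in the third copy of $U$,
and use that $7$ is not a sum of three rational squares. In all such cases the
next power of $v$ vanishes.

\begin{proposition}
If $W$ has signature $(2,n)$ and Witt index $1$, then $v^n=0$ in
$CH^n_{\QQ}(Y)$.
\end{proposition}

\begin{proof}
For $n=1$ we may rescale the form and assume that $W$ is the space of symmetric
tensors in $\QQ^2\otimes\QQ^2$. With $\Gamma=\Gamma(3)$ the quotient $Y$ is a
modular curve, and $\Delta$ trivializes $V^6$. For $n\geq 2$ write $W=U\bot A$
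and choose $x\in A$ with $\langle x,x\rangle<0$. Then $x^{\bot}$ has Witt index
$1$, and the induction step of Theorem \ref{main} applies provided that
$H^1(Y,\QQ)=0$. For $n\geq 3$ this is \eqref{b1}. For $n=2$ the spin group of
$W$ is $SL_2$ over a real quadratic field $F$, and it follows from the theorem
that subgroups of finite index in $SL_2({\mathcal O}_F)$ have finite
abelianization \cite{S}.
\end{proof}

Finally, the relation $v^{18}=0$ carries over to other ground fields. K3
surfaces with a primitive ample class of degree $2d$ form a smooth quotient
stack over $\ZZ[1/2d]$, see \cite{R}. On its complex fibre the relation holds by
pull back along the period map. It then holds over $\QQ$, because field
extension is injective on rational Chow groups. Specialization
(\cite[\S 20.3]{F}, applied to the approximations of a quotient stack in
\cite{E-G}) gives it in every characteristic prime to $2d$.

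\end{document}
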